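# One excluded minor explains the Laplacian integrality of matroid and shifted complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matroid complexes and shifted complexes have integer Laplacian eigenvalues. Duval and Reiner asked for a class of complexes that contains both and explains this. We give such a class and prove that it is the largest possible one under natural closure conditions. It is defined by excluding a single four-element family, the *zigzag*, under deletion, contraction and Duval's reduction of relative complexes. A complex is zigzag-free exactly when its vertex-weighted Laplacian eigenvalues are subset sums of the weights, and exactly when all its blow-ups are Laplacian integral. One formula gives the spectrum of every such complex. As a by-product we prove Duval's conjecture on strong maps of matroids.

## 1. Introduction

### The problem and earlier results

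A complex is *Laplacian integral* if all eigenvalues of its combinatorial Laplacian $\partial\partial^*+\partial^*\partial$ are integers. Kook, Reiner and Stanton [KRS] proved this for matroid independence complexes, and Duval and Reiner [DR] proved it for shifted complexes. The two proofs are quite different. This led to the following question of Duval and Reiner, quoted from [Sa, Question 1.1].

> Is there a class of simplicial complexes that contains matroid independence complexes and shifted simplicial complexes, and explains the integral Laplacian phenomenon?

Building on work of Kook, Duval [D1] showed that both classes satisfy the same *spectral recursion*. He asked for the largest class that satisfies it, hoping that this class would be closed under deletion and contraction.

The previous results known to me treat particular families.

- Weighted spectra were computed by Denham [De] for matroids, and by Duval, Klivans and Martin [DKM] for shifted complexes.
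- Graphs with no induced four-vertex path are Laplacian integral [Me].
- The recursion is preserved by joins, skeleta, disjoint unions and Alexander duality [D1].
- A relative recursion holds for shifted pairs and for matroid pairs $(M-e,M/e)$ [D2].
- Samper [Sa] constructed classes containing all matroids and all pure shifted complexes, in order to explain other similarities between them.

We use the key idea of [D2]: regard relative complexes as convex subsets of the Boolean lattice, on which there is a self-dual operation called *reduction*. In [D2] a single reduction supplies the error term of the recursion. We iterate it and treat it as a third minor operation.

### Definitions

Let $E$ be a finite set. We write $F+v$ for $F\cup\{v\}$ and $F\triangle v$ for $F\triangle\{v\}$. The sets $F$ and $F\triangle v$ are *adjacent*, and they form an *edge in direction $v$*.

A family $\Phi\subseteq 2^E$ is *convex* if $F\subseteq G\subseteq H$ and $F,H\in\Phi$ imply $G\in\Phi$. Simplicial complexes and relative complexes $\Delta\setminus\Delta'$ are convex. *Deletion*, *contraction* and *reduction* are defined by
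$$\Phi-e=\{F\in\Phi:e\notin F\},\qquad \Phi/e=\{F-e:e\in F\in\Phi\},\qquad \Phi\Vert e=\{F\in\Phi:F\triangle e\notin\Phi\}.$$
For a word $\sigma=e_1\cdots e_m$, possibly empty, $\Phi\Vert\sigma$ is obtained by reducing by $e_1$, then by $e_2$, and so on.

For disjoint $T,W\subseteq E$, the *slice of $\Phi$ at $T$ in directions $W$* is $\{F\in\Phi:T\subseteq F\subseteq T\cup W\}$. Removing $T$ from its members gives a *minor* of $\Phi$ with ground set $W$. The minors are exactly the results of repeated deletion and contraction.

The *zigzag* is the convex family
$$\mathcal Z=\{a,\ ab,\ b,\ bc\}\subseteq 2^{\{a,b,c\}}.$$
It consists of four consecutive vertices of the hexagon formed by the middle levels of the 3-cube. We also call a slice a zigzag if its minor is isomorphic to $\mathcal Z$.

**Definition.** $\Phi$ is *zigzag-free* if no slice of any $\Phi\Vert\sigma$ is a zigzag.

Order $E$, and choose weights $x\in\mathbb R_{\ge0}^E$. Put $y_v=\sqrt{x_v}$ and $x(S)=\sum_{v\in S}x_v$. For convex $\Phi$, let $\mathbb R^\Phi$ have orthonormal basis $\Phi$, and define
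$$\partial F=\sum_{v\in F,\ F-v\in\Phi}(-1)^{|\{w\in F:\,w<v\}|}\,y_v\,(F-v),\qquad L_\Phi(x)=\partial\partial^*+\partial^*\partial .$$
Convexity gives $\partial^2=0$. The usual Laplacian is $L_\Phi(1,\dots,1)$. For positive weights, $\dim\ker L_\Phi$ is the total real Betti number $\beta(\Phi)$.

Let $L_{\Phi,k}$ be the block of $L_\Phi$ on $k$-element sets. For $q>0$ put
$$\mathcal S_\Phi=\sum_k t^k\sum_{\lambda\in\operatorname{spec}L_{\Phi,k}(x)}q^\lambda,\qquad f_\Phi(t)=\sum_{F\in\Phi}t^{|F|}.$$

A *blow-up* of $\Phi$ replaces each $v\in E$ by $n_v\ge1$ copies. Its members are the sets that project injectively onto a member of $\Phi$. For matroids this is parallel extension.

### Results

**Theorem 1.** *For a convex family $\Phi\subseteq2^E$, the following are equivalent.*

**(a)** *$\Phi$ is zigzag-free.*

**(b)** *There are integers $m_k(S)\ge0$ such that, for all $k$ and all $x$,*
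$$\det(\lambda-L_{\Phi,k}(x))=\prod_{S\subseteq E}(\lambda-x(S))^{m_k(S)}.$$

**(c)** *Every blow-up of $\Phi$ is Laplacian integral.*

**(d)** *For all $e\in E$ and all $x$,*
$$\mathcal S_\Phi=q^{x_e}\mathcal S_{\Phi-e}+q^{x_e}t\,\mathcal S_{\Phi/e}+(1-q^{x_e})\,\mathcal S_{\Phi\Vert e}.$$

**(e)** *For every minor $\Psi$ of $\Phi$ and every ordering $\sigma$ of its ground set, $|\Psi\Vert\sigma|=\beta(\Psi)$.*

*When these hold, $f_{\Phi\Vert\sigma}$ depends only on the set $W$ of letters of $\sigma$. Writing it as $f_{\Phi\Vert W}$, we have*
$$\mathcal S_\Phi=\sum_{W\subseteq E}f_{\Phi\Vert W}(t)\;q^{x(E\setminus W)}\prod_{v\in W}(1-q^{x_v}).\tag{1}$$

With unit weights, (d) is Duval's spectral recursion. Condition (e) says that on every minor, every iterated element matching of discrete Morse theory is perfect.

**Theorem 2.** *The following families are zigzag-free:*

1. *shifted complexes, and differences of two complexes shifted in the same vertex order;*
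2. *matroid complexes $IN(N)$, and differences $IN(N)\setminus IN(N')$ where $N\to N'$ is a strong map.*

*Zigzag-free simplicial complexes are closed under links, induced subcomplexes, blow-ups, joins, skeleta, disjoint unions and Alexander duality. A graph is zigzag-free if and only if it has no induced four-vertex path.*

Together these theorems answer the Duval–Reiner question. They also prove [D2, Conjecture 6.3], which asserts that strong-map pairs are Laplacian integral and satisfy the recursion. The proofs do not use the earlier integrality theorems.

**Corollary 3.**

1. *The zigzag-free complexes form the largest class of Laplacian integral simplicial complexes that is closed under blow-ups.*
2. *Among classes of convex families closed under deletion, contraction and reduction, the zigzag-free families form the largest one whose members are Laplacian integral. They also form the largest one whose members satisfy the unweighted spectral recursion.*

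Part 2 answers the question of [D1] for classes closed under the three operations that occur in the recursion.

The main work is the implication (a)⇒(b). Section 3 compares reducing by $u,v$ with reducing by $v,u$. Section 4 turns this comparison into an identity for the resolvent.

## 2. Preliminaries

Zigzag-freeness is preserved by reduction, by relabelling, and by complementing all sets ($F\mapsto E\setminus F$). It also passes to slices and minors. Indeed, reduction in a direction of a slice commutes with taking that slice, and any other reduction leaves the slice unchanged.

If $\Phi$ is convex, then so is $\Phi\Vert e$ [D2]. To see this, let $F\subseteq G\subseteq H$ with $F,H\in\Phi\Vert e$, and suppose $G\triangle e\in\Phi$. If $e\notin G$, convexity gives $F+e\in\Phi$. If $e\in G$, it gives $H-e\in\Phi$. Both are contradictions.

Call a family *two-level* if, for some $k$, all its members have size $k-1$ or $k$. Let $\Phi^{[k]}$ consist of the members of $\Phi$ of these two sizes. The following lemma adapts an argument from [D2, §4].

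**Lemma 4.** *If $\Phi$ is convex and zigzag-free, then so is $\Phi^{[k]}$.*

*Proof.* Let $\Psi$ be convex. Clearly $(\Psi\Vert e)^{[k]}\subseteq\Psi^{[k]}\Vert e$. Let $G\subset F$ be an edge of $\Psi^{[k]}\Vert e$; its direction is not $e$.

- If $e\notin F$, then $G+e\notin\Psi$, so $F+e\notin\Psi$ by convexity.
- If $e\in G$, then $F-e\notin\Psi$, so $G-e\notin\Psi$ by convexity.

In both cases $F,G\in\Psi\Vert e$. So $(\Psi\Vert e)^{[k]}$ and $\Psi^{[k]}\Vert e$ have the same edges.

The edges that survive reduction by $e$ are those meeting no edge in direction $e$. They therefore depend only on the edge set. By induction, $\Phi^{[k]}\Vert\sigma$ and $(\Phi\Vert\sigma)^{[k]}$ have the same edges for every $\sigma$.

Suppose a slice of $\Phi^{[k]}\Vert\sigma$ is a zigzag. Its four sets then lie in $\Phi\Vert\sigma$. The other two vertices of the hexagon do not, since each would create another edge. By convexity, neither do the top and bottom of the 3-cube. So $\Phi\Vert\sigma$ has a zigzag, a contradiction. ∎

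On the space with basis $2^E$, define
$$\gamma_vF=(-1)^{|\{w\in F:\,w<v\}|}\,F\triangle v,\qquad \Gamma_W=\sum_{v\in W}y_v\gamma_v .$$
These are the usual Clifford generators. With unit weights, $\Gamma_E$ is the signed hypercube used by Huang [Hu]. Each $\gamma_v$ is symmetric, $\gamma_v^2=1$, and $\gamma_u\gamma_v=-\gamma_v\gamma_u$ for $u\ne v$. Hence
$$\Gamma_W^2=x(W).\tag{2}$$

Let $\Pi_\Phi$ be the coordinate projection onto $\mathbb R^\Phi$, and put $D_\Phi=\Pi_\Phi\Gamma_E\Pi_\Phi$. For convex $\Phi$ we have $D_\Phi=\partial+\partial^*$ and $L_\Phi=D_\Phi^2$.

For $z\in\mathbb C\setminus\mathbb R$, let $G_\Phi=G_\Phi(z)$ be the inverse of $z-D_\Phi$ on $\mathbb C^\Phi$, extended by zero on all other sets. This matrix equals its transpose.

**Lemma 5.** *Let $\Phi$ be convex. Fix all weights except $x_e$, and let $x_e\to\infty$. Then for each $k$,*
$$\operatorname{tr}(z^2-L_{\Phi,k})^{-1}\longrightarrow\operatorname{tr}(z^2-L_{\Phi\Vert e,k})^{-1}.$$
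*Consequently $\beta(\Phi)\le\beta(\Phi\Vert e)$.*

*Proof.* Let $M=\Phi\setminus(\Phi\Vert e)$. With respect to $\mathbb R^{\Phi\Vert e}\oplus\mathbb R^M$,
$$D_\Phi=\begin{pmatrix}D_{\Phi\Vert e}&C\\ C^{\mathsf T}&D'+y_e\gamma_e\end{pmatrix},\qquad D'=\Pi_M\Gamma_{E-e}\Pi_M.\tag{3}$$
Only the term $y_e\gamma_e$ depends on $x_e$, and $\gamma_e$ is invertible on $\mathbb R^M$. Block inversion gives $G_\Phi\to G_{\Phi\Vert e}$. The first assertion follows because $(z^2-L_\Phi)^{-1}=(G_\Phi(z)-G_\Phi(-z))/2z$.

For positive weights and real $\eta\neq0$, we have $\eta^2\operatorname{tr}(\eta^2+L_\Phi)^{-1}\ge\beta(\Phi)$. Take $z=i\eta$, let $x_e\to\infty$, and then let $\eta\to0$. This gives the second assertion. ∎

**Lemma 6.** *Suppose that for every $x$, each eigenvalue of $L_\Phi(x)$ equals $x(S)$ for some $S\subseteq E$. Then (b) holds.*

*Proof.* The determinant in (b) is a polynomial in $\lambda$ and $y$. At each $y\ge0$ it agrees, as a polynomial in $\lambda$, with one of finitely many products of the required form. The orthant is not a finite union of proper algebraic subsets. So one of these products agrees with it identically. ∎

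## 3. The exchange property

**Proposition 7.** *Let $\Theta$ be two-level and zigzag-free. Suppose $F$, $F\triangle u$ and $F\triangle v$ lie in $\Theta$, where $u\ne v$. Then for every word $\sigma$,*
$$F\triangle u\in\Theta\Vert vu\sigma\iff F\triangle v\in\Theta\Vert uv\sigma .$$

The proof follows four families through a sequence of reductions at once.

A *configuration* consists of five pairwise disjoint families, all lying in the same two consecutive levels. They are $\mathcal W$ (the *white* sets), $\mathcal R_1,\mathcal R_2$ (*red*), and $\mathcal B_1,\mathcal B_2$ (*blue*). All other sets are *uncoloured*. We require:

- **(C0)** each of the four families $\Theta_{ij}=\mathcal W\cup\mathcal R_i\cup\mathcal B_j$ is zigzag-free;
- **(C1)** no red set is adjacent to a blue set;
- **(C2)** no white set is adjacent to both a red set and a blue set.

**Lemma 8.** *Given a configuration and an element $w$, the four families $\Theta_{ij}\Vert w$ arise from a configuration, with the same indexing.*

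*Proof.* Write $X'=X\triangle w$. Recolour by the following table, leaving $X$ uncoloured in every other case.

| old class of $X$ | old class of $X'$ | new class of $X$ |
|---|---|---|
| $\mathcal W$ | uncoloured | $\mathcal W$ |
| $\mathcal W$ | $\mathcal R_i$ | $\mathcal R_{3-i}$ |
| $\mathcal W$ | $\mathcal B_j$ | $\mathcal B_{3-j}$ |
| $\mathcal R_i$ | uncoloured or $\mathcal R_{3-i}$ | $\mathcal R_i$ |
| $\mathcal B_j$ | uncoloured or $\mathcal B_{3-j}$ | $\mathcal B_j$ |

By (C1), the sets $X,X'$ are never a red–blue pair. It follows directly that the four new families are the $\Theta_{ij}\Vert w$. So (C0) holds for them.

Suppose the new colouring violates (C1) or (C2). Then there is a path $X,V$ or $X,Y,V$ in which, for the new colouring, $X$ is red, $Y$ is white and $V$ is blue. This path lies in one of the reduced families, so it has no edge in direction $w$. After complementing all sets if necessary, we may assume that no set on the path contains $w$.

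For a set of the path on the upper level, its $w$-neighbour is uncoloured, so its colour has not changed. The colour of $Y$ has not changed either. The old colouring had no violation, so $X$ or $V$ has changed colour. By the symmetry between red and blue, assume that $X$ has.

*From now on, colours refer to the old colouring.* Thus $X$ is white and lies on the lower level, and $X'\in\mathcal R_i$ for some $i$.

If the path is $X,V$, then $V$ lies on the upper level and so is blue. Then $X$ violates (C2).

Otherwise we can write $X=T+a$, $Y=T+a+b$ and $V=T+b$. Put $O=T+w$. The middle hexagon of the cube at $T$ in directions $a,b,w$ is, in cyclic order,
$$O,\ X',\ X,\ Y,\ V,\ V'.$$
The top and bottom of this cube are uncoloured. Since $V$ is blue in the new colouring, there is $j$ with
$$V\in\Theta_{ij}\Vert w,\qquad V\notin\Theta_{i,3-j}\Vert w.\tag{4}$$

So $\Theta_{ij}$ contains $X',X,Y,V$ but not $V'$. It has no zigzag, so $O\in\Theta_{ij}$. Since $O$ is adjacent to the red set $X'$, it is not blue. Hence $O\in\mathcal W\cup\mathcal R_i$.

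It follows that $V'$ is not blue, by (C1) if $O$ is red and by (C2) if $O$ is white. As $V'\notin\Theta_{ij}$, we get $V'\notin\Theta_{i,3-j}$. Now (4) forces $V\notin\Theta_{i,3-j}$.

Thus $\Theta_{i,3-j}$ meets the cube in exactly $O,X',X,Y$. This is a zigzag, contradicting (C0). ∎

*Proof of Proposition 7.* Let the members of $\Theta$ have sizes $k-1$ and $k$. Define the *pattern* of $X\subseteq E\setminus\{u,v\}$ to be $\{P\subseteq\{u,v\}:X\cup P\in\Theta\}$. Colour $X$ according to its pattern:
$$\mathcal W:\{u,v\},\qquad\mathcal R_1:\{\emptyset,u,v\},\qquad\mathcal R_2:\{u,v,uv\},\qquad\mathcal B_1:\{u\},\qquad\mathcal B_2:\{v\}.$$
Here $u$ and $v$ denote singletons. All coloured sets have size $k-2$ or $k-1$. We check that this is a configuration.

*(C0).* We have $X+u\in\Theta\Vert vu$ exactly when the pattern contains $u$, omits $uv$, and either omits $\emptyset$ or contains $v$. These are the patterns of $\mathcal W$, $\mathcal R_1$ and $\mathcal B_1$. In the same way,
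$$\begin{aligned}
\Theta_{11}&=\{X:X+u\in\Theta\Vert vu\},&\qquad\Theta_{12}&=\{X:X+v\in\Theta\Vert uv\},\\
\Theta_{21}&=\{X:X+u\in\Theta\Vert uv\},&\Theta_{22}&=\{X:X+v\in\Theta\Vert vu\}.
\end{aligned}\tag{5}$$
These are minors of reductions of $\Theta$, so they are zigzag-free.

For (C1) and (C2), we may complement all sets and interchange $u,v$. So assume that the red set $X$ lies in $\mathcal R_1$ and the blue set $V$ lies in $\mathcal B_1$. Then $|X|=k-1$.

*(C1).* If $X$ and $V$ are adjacent, then $X=V+a$ for some $a$. The minor of $\Theta$ at $V$ in directions $a,u,v$ is $\{u,ua,a,av\}$, a zigzag.

*(C2).* If a white set $Y$ is adjacent to both, then $X=Y+a$ and $V=Y+b$ with $a\neq b$. The set $Y\cup P$ lies in $\Theta$ for $P=a,u,v,au,av,bu$, and does not for $P=b,uv,bv$. There are two cases.

- If $Y+a+b\notin\Theta$, the minor at $Y$ in directions $a,b,u$ is $\{a,au,u,ub\}$.
- If $Y+a+b\in\Theta$, the minor at $Y$ in directions $a,b,v$ is $\{v,va,a,ab\}$.

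Both are zigzags. So we have a configuration.

Now let $X=F\setminus\{u,v\}$. Since $\Theta$ is two-level, $F$ contains both or neither of $u,v$. Hence $X\in\mathcal R_i$ for some $i$. Occurrences of $u$ and $v$ in $\sigma$ have no effect, so delete them.

By Lemma 8, the four families reduced by $\sigma$ arise from a configuration. The set $X$ lies in neither $\Theta_{3-i,1}$ nor $\Theta_{3-i,2}$, so it is neither white nor blue in that configuration. Therefore
$$X\in\Theta_{i1}\Vert\sigma\iff X\in\Theta_{i2}\Vert\sigma .$$
By (5), this is the assertion. ∎

## 4. A resolvent identity

Say that a set $X$ has *the same fate* in $\Theta$ and $\Theta'$ if
$$X\in\Theta\Vert\sigma\iff X\in\Theta'\Vert\sigma$$
for every word $\sigma$, including the empty word.

**Theorem 9.** *Let $\Theta$ and $\Theta'$ be two-level zigzag-free families, all of whose edges have directions in $W\subseteq E$. Then:*

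**(i)** $\displaystyle (z-\Gamma_W)\,G_\Theta=\Pi_\Theta-\sum_{v\in W}y_v\gamma_v\,G_{\Theta\Vert v}$.

**(ii)** *If $X$ has the same fate in $\Theta$ and $\Theta'$, then $G_\Theta X=G_{\Theta'}X$.*

*Proof.* We prove both statements together by induction on $|W|$. If $W=\emptyset$, then $G_\Theta=\Pi_\Theta/z$ and both are clear. In general the edges of $\Theta\Vert v$ have directions in $W-v$, so the induction hypothesis applies to it.

**Proof of (i).** Abbreviate
$$\Pi=\Pi_\Theta,\qquad \Pi_v=\Pi_{\Theta\Vert v},\qquad G_v=G_{\Theta\Vert v},\qquad G_{vu}=G_{\Theta\Vert vu}.$$
We first show that for distinct $u,v\in W$ and $F\in\Theta$,
$$\gamma_vG_{vu}\gamma_uF+\gamma_uG_{uv}\gamma_vF=0.\tag{6}$$

The first term vanishes unless $F\triangle u\in\Theta\Vert vu$. That requires $F\triangle u\in\Theta$ and $F\notin\Theta\Vert v$, and the latter means $F\triangle v\in\Theta$. The second term is symmetric. So we may assume that $F\triangle u$ and $F\triangle v$ both lie in $\Theta$.

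Let $\Xi$ be the slice of $\Theta\Vert vu$ consisting of the sets that agree with $F\triangle u$ on $\{u,v\}$. The family $\Theta\Vert vu$ has no edges in directions $u,v$, so
$$G_{vu}\gamma_uF=G_\Xi\gamma_uF.$$
Each member of $\Xi$ contains exactly one of $u,v$. Let $\Psi$ be obtained from $\Xi$ by interchanging $u$ and $v$. It is two-level and zigzag-free.

The operator $\omega=\gamma_u\gamma_v$ sends each set $X$ to $\pm X\triangle\{u,v\}$, and it commutes with $\gamma_w$ for $w\ne u,v$. Hence $G_\Xi=\omega^{-1}G_\Psi\,\omega$. Since $\gamma_v\omega^{-1}=\gamma_u$ and $\omega\gamma_u=-\gamma_v$, we obtain
$$\gamma_vG_{vu}\gamma_uF=-\gamma_uG_\Psi\gamma_vF.$$

By Proposition 7, the set $F\triangle v$ has the same fate in $\Psi$ and in $\Theta\Vert uv$. Statement (ii) for $W\setminus\{u,v\}$ gives $G_\Psi\gamma_vF=G_{uv}\gamma_vF$. This proves (6).

Next, the definition of reduction gives
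$$\Pi\gamma_v\Pi_v=0,\qquad \Pi_v\gamma_v=\Pi\gamma_v(1-\Pi).\tag{7}$$
By the first identity, and by (i) for $\Theta\Vert v$ and $W-v$,
$$\Pi(z-\Gamma_W)G_v=\Pi(z-\Gamma_{W-v})G_v=\Pi_v-\sum_{u\in W-v}y_u\Pi\gamma_uG_{vu}.$$
Put $K=\sum_{v\in W}y_vG_v\gamma_v$. Multiplying on the right by $y_v\gamma_v$ and summing over $v$ gives
$$\Pi(z-\Gamma_W)K=\sum_{v\in W}y_v\Pi_v\gamma_v-\sum_{\substack{u,v\in W\\u<v}}y_uy_v\,\Pi\bigl(\gamma_uG_{vu}\gamma_v+\gamma_vG_{uv}\gamma_u\bigr).$$
The last sum vanishes by the transpose of (6). By (7), the first sum equals $\Pi\Gamma_W(1-\Pi)$.

Since $K=\Pi K$ and $\Pi\Gamma_W\Pi=D_\Theta$, it follows that $K=G_\Theta\Gamma_W(1-\Pi)$. Transposing,
$$(1-\Pi)\Gamma_WG_\Theta=\sum_{v\in W}y_v\gamma_vG_v .$$
Finally, $(z-\Gamma_W)G_\Theta=\Pi-(1-\Pi)\Gamma_WG_\Theta$. This proves (i).

**Proof of (ii).** For each $v\in W$, the set $X$ has the same fate in $\Theta\Vert v$ and $\Theta'\Vert v$. By induction, $G_{\Theta\Vert v}X=G_{\Theta'\Vert v}X$. Also $\Pi_\Theta X=\Pi_{\Theta'}X$. Apply (i) to both families and cancel the invertible operator $z-\Gamma_W$. ∎

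**Corollary 10.** *If $\Theta$ is two-level and zigzag-free, then every eigenvalue of $L_\Theta(x)$ equals $x(S)$ for some $S\subseteq E$.*

*Proof.* By (2) and Theorem 9(i),
$$G_\Theta=\frac{z+\Gamma_W}{z^2-x(W)}\Bigl(\Pi_\Theta-\sum_{v\in W}y_v\gamma_vG_{\Theta\Vert v}\Bigr).$$
By induction on $|W|$, every pole of $G_\Theta(z)$ satisfies $z^2=x(S)$ for some $S\subseteq W$. These poles are the eigenvalues of $D_\Theta$, and $L_\Theta=D_\Theta^2$. ∎

## 5. Proofs of Theorem 1 and Corollary 3

We use one observation repeatedly. If the weights vanish outside $W$, then $L_\Phi(x)$ is the direct sum of the Laplacians of the slices in directions $W$. Up to signs of basis vectors, these are the Laplacians of the corresponding minors. In particular, by Lemma 6, property (b) passes to slices and minors.

**(a)⇒(b).** Since $\partial^2=0$, the nonzero eigenvalues of $L_\Phi$ are the squares of the nonzero singular values of the maps $\partial$ between consecutive levels. So, as a set, they are the nonzero eigenvalues of the operators $L_{\Phi^{[k]}}$. Now apply Lemma 4, Corollary 10 and Lemma 6.

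**(b)⇒(c).** The chain space of a blow-up is $\bigoplus_{F\in\Phi}\bigotimes_{v\in F}\mathbb R^{n_v}$. Its boundary operator applies the sum-of-coordinates functional to one factor at a time, with the usual signs.

Choose an orthonormal basis of each $\mathbb R^{n_v}$ that begins with the normalized all-ones vector. The functional takes the value $\sqrt{n_v}$ on that vector and vanishes on the others. The chain complex therefore splits as an orthogonal direct sum of the complexes of the slices $\{F\in\Phi:F\supseteq T\}$, with weights $x_v=n_v$. The slice at $T$ occurs $\prod_{v\in T}(n_v-1)$ times. Each summand has integer eigenvalues by (b).

**(c)⇒(a).** The summand $T=\emptyset$ above shows that $L_\Phi(x)$ has integer eigenvalues for all positive integer weights.

Fix $e$ and nonnegative integers $x_v$ for $v\ne e$. Suppose that $L_\Phi(x)$ has integer eigenvalues for every integer $x_e\ge1$. We claim that it also does at $x_e=0$, and that $L_{\Phi\Vert e}(x)$ has integer eigenvalues.

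Put $s=x(E-e)$ and use the notation of (3). We have three bounds.

- By (2), all eigenvalues of $L_\Phi$ are at most $x_e+s$.
- For $g\in\mathbb R^{\Phi\Vert e}$ we have $D_\Phi g=\Pi_\Phi\Gamma_{E-e}g$, so $|D_\Phi g|^2\le s|g|^2$.
- For $g\in\mathbb R^M$ we have $|D_\Phi g|^2\ge|(D'+y_e\gamma_e)g|^2\ge x_e|g|^2$, because $D'$ and $\gamma_e$ anticommute.

By the min–max principle, the smallest $|\Phi\Vert e|$ eigenvalues lie in $[0,s]$, and the others lie in $[x_e,x_e+s]$. They are integers. So by pigeonhole there are fixed integers $a_i,b_j$ such that
$$\det(\lambda-L_\Phi)=\prod_i(\lambda-a_i)\prod_j(\lambda-x_e-b_j)$$
for infinitely many $x_e$. Both sides are polynomial in $y_e$, so this holds for all $x_e\ge0$. By Lemma 5, the eigenvalues of $L_{\Phi\Vert e}$ are the $a_i$. This proves the claim.

By induction on the number of zero weights, $L_\Phi(x)$ has integer eigenvalues for all $x\in\mathbb Z_{\ge0}^E$. By the claim, the same holds for every $\Phi\Vert\sigma$.

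Suppose some $\Phi\Vert\sigma$ has a zigzag in directions $W$. Take $x$ to be the indicator vector of $W$. Then the unweighted $L_{\mathcal Z}$ is a direct summand of $L_{\Phi\Vert\sigma}(x)$. But $D_{\mathcal Z}$ is a signed adjacency matrix of a four-vertex path, so the eigenvalues of $L_{\mathcal Z}$ are $(3\pm\sqrt5)/2$. This is a contradiction.

**(b)⇒(d), and formula (1).** Put
$$A=\sum_k\sum_{S\not\ni e}m_k(S)\,t^kq^{x(S)},\qquad B=\sum_k\sum_{S\ni e}m_k(S)\,t^kq^{x(S-e)}.$$
Then $\mathcal S_\Phi=A+q^{x_e}B$. Setting $x_e=0$ gives $\mathcal S_{\Phi-e}+t\,\mathcal S_{\Phi/e}=A+B$. Lemma 5 gives $\mathcal S_{\Phi\Vert e}=A$. These three identities prove (d).

The last identity says that reduction by $e$ discards exactly the sets $S$ containing $e$. So if $\sigma$ has letter set $W$, then
$$f_{\Phi\Vert\sigma}(t)=\sum_k\ \sum_{S\cap W=\emptyset}m_k(S)\,t^k.\tag{8}$$
Formula (1) follows from (8) and the identity
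$$\sum_{W\subseteq E\setminus S}q^{x(E\setminus W)}\prod_{v\in W}(1-q^{x_v})=q^{x(S)}.$$

**(d)⇒(b).** Take $t=1$ and $q=\exp(-1)$. The three spectra on the right of (d) do not depend on $x_e$. So $\operatorname{tr}\exp(-L_\Phi(x))$ is affine in each variable $\exp(-x_e)$ separately. It therefore equals $\sum_Sc_S\exp(-x(S))$ for some constants $c_S$.

Since $L_\Phi(rx)=rL_\Phi(x)$, we get
$$\sum_{\lambda\in\operatorname{spec}L_\Phi(x)}\exp(-r\lambda)=\sum_Sc_S\exp(-r\,x(S))\qquad\text{for all }r>0.$$
Exponentials with distinct rates are linearly independent, so each $\lambda$ equals some $x(S)$. Lemma 6 now gives (b).

**(b)⇒(e).** Each minor $\Psi$ satisfies (b). Applying (8) to $\Psi$ gives $|\Psi\Vert\sigma|=\sum_km_k(\emptyset)$. This is the nullity of the unweighted Laplacian, which is $\beta(\Psi)$.

**(e)⇒(a).** Suppose $\Phi\Vert\tau$ has a zigzag $\mathcal Z$ in directions $a,b,c$, labelled as in the definition. We may assume that $\tau$ has no repeated letters. It avoids $a,b,c$, since $\mathcal Z$ has edges in all three directions.

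Let $\Psi$ be the slice of $\Phi$ that contains $\mathcal Z$ and whose directions are $a,b,c$ together with the letters of $\tau$. Then $\Psi\Vert\tau$ is the disjoint union of $\mathcal Z$ and a convex family $\Psi'$, with no edges between them. We have $\beta(\mathcal Z)=0$ and $\mathcal Z\Vert abc=\{a,bc\}$. By Lemma 5,
$$\beta(\Psi)\le\beta(\Psi\Vert\tau)=\beta(\Psi')\le|\Psi'\Vert abc|=|\Psi\Vert\tau abc|-2 .$$
This contradicts (e), and completes the proof of Theorem 1. ∎

*Proof of Corollary 3.* A blow-up of a blow-up is a blow-up, so part 1 follows from (a)⇔(c).

For part 2, the zigzag-free families have all the stated properties. Conversely, if a class closed under the three operations contains any other family, then it contains $\mathcal Z$. We have seen that $\mathcal Z$ is not Laplacian integral. It also fails the unweighted recursion at $a$: as $q\to0$, the left side tends to $0$ and the right side tends to $t+t^2$. ∎

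## 6. Proof of Theorem 2

A *direct sum* of families is a disjoint union with no edges between different summands. For $R$ disjoint from the ground set of $\Psi$, the *translate* $R\circ\Psi$ is $\{R\cup F:F\in\Psi\}$.

Suppose that a class of families has these three properties:

- it is closed under minors;
- it does not contain $\mathcal Z$;
- each reduction of a member is a direct sum of translates of members.

Then all its members are zigzag-free, because reduction distributes over direct sums and $\mathcal Z$ is connected. We apply this criterion twice, allowing the empty family in each class.

If $\mathcal Z=\Delta\setminus\Delta'$ for simplicial complexes $\Delta,\Delta'$, then necessarily
$$c\in\Delta',\qquad a,b\notin\Delta',\qquad ab\in\Delta,\qquad ac\notin\Delta.\tag{9}$$

**Shifted pairs.** A complex is shifted if replacing a vertex of a face by a smaller vertex outside that face always gives a face. Consider the families $\Phi=\Delta\setminus\Delta'$, where both complexes are shifted in the same order and $\Delta'$ may be void. This class is closed under minors.

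The reduction $\Phi\Vert e$ is the direct sum of
$$(\Delta-e)\setminus\bigl((\Delta'-e)\cup(\Delta/e)\bigr)\qquad\text{and}\qquad e\circ\Bigl(\bigl((\Delta/e)\cap(\Delta'-e)\bigr)\setminus(\Delta'/e)\Bigr).$$
Unions and intersections of shifted complexes are shifted, so both summands are translates of members. This closure property was noted in [D2].

In (9), the conditions $c\in\Delta'$ and $b\notin\Delta'$ force $c<b$. Then $ab\in\Delta$ forces $ac\in\Delta$, a contradiction. So $\mathcal Z$ is not in the class.

**Matroids and strong maps.** Let $N,N'$ be matroids on $E$. A strong map $N\to N'$ means that $\operatorname{cl}_N(X)\subseteq\operatorname{cl}_{N'}(X)$ for all $X$. This implies $IN(N')\subseteq IN(N)$, and it is preserved by deleting or contracting the same set in both matroids [Ox, §7.3].

Consider all families $IN(N)$ and $IN(N)\setminus IN(N')$. This class is closed under minors. In particular, contracting an element that is a loop of $N'$ but not of $N$ gives $IN(N/e)$.

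Since $\emptyset\notin\mathcal Z$, the zigzag is not a matroid complex. For a pair, (9) says that $a$ is a loop of $N'$, that $c$ is not, and that $c\in\operatorname{cl}_N(a)$. This contradicts $\operatorname{cl}_N(a)\subseteq\operatorname{cl}_{N'}(a)$.

To describe $\Phi\Vert e$, we extend the circuit decomposition of [D1]. There are two kinds of members.

*Members not containing $e$.* These are the $I\in\Phi-e$ for which $I+e$ is dependent in $N$. Each such $I+e$ contains a unique circuit $C$ of $N$, and $e\in C$. Adjacent sets have the same $C$. The sets with a given $C$ form the slice $\{I\in\Phi:C-e\subseteq I\subseteq E-e\}$, which is a translate of a minor of $\Phi$.

*Members containing $e$.* These occur only for pairs. They are the $I\in\Phi$ with $e\in I$ and $I-e\in IN(N')$. Each contains a unique circuit $C$ of $N'$. This circuit contains $e$ and is independent in $N$. Again, adjacent sets have the same $C$. The sets with a given $C$ are the sets $C\cup J$ with
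$$J\in IN(N'/C)\cap IN(N/C)=IN(N'/C).$$
They form the translate $C\circ IN(N'/C)$.

So the criterion applies to this class too.

**Closure properties.** Links and induced subcomplexes are minors, and blow-ups were treated above. For the next three operations it suffices, by Lemma 6 and Theorem 1, to check that every eigenvalue is a subset sum.

- *Joins.* The Laplacian of a join is $L\otimes1+1\otimes L'$, and the two ground sets are disjoint.
- *Skeleta.* Every nonzero eigenvalue of a skeleton is an eigenvalue of the original complex.
- *Disjoint unions.* The boundary map from vertices to $\emptyset$ contributes only the total weight of the vertices as a nonzero eigenvalue. All other boundary maps are direct sums.

For Alexander duality, let $\Delta^c=2^E\setminus\Delta$. Its slices are closed upward in their cubes, so none is a zigzag. Moreover $\Delta^c\Vert e=e\circ(\Delta\Vert e)$ for every $e$. Hence $\Delta^c$ is zigzag-free whenever $\Delta$ is. Complementing all its members gives the Alexander dual.

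**Graphs.** Reducing the path with edges $ab,bc,cd$ by $a$ leaves the zigzag $\{d,dc,c,cb\}$. Conversely, every graph with no induced four-vertex path is built from single vertices by disjoint unions and graph joins [CLS]. A graph join is the 1-skeleton of the simplicial join, so all such graphs are zigzag-free. ∎

## 7. Remarks

**Inspecting links is not enough.** Take all edges on $\{a,\dots,f\}$, together with the triangles
$$abc,\ abd,\ acd,\ bcd,\ ace,\ ade,\ adf,\ bdf .$$
Neither the 1-skeleton of this complex $\Delta$ nor any link has an induced four-vertex path. However, the minor of $\Delta\Vert efb$ at $\{b\}$ in directions $a,c,d$ is the zigzag $\{c,ca,a,ad\}$. Iterated reduction thus detects obstructions that the graph criterion misses in every link.

**Reduction and homology.** The zigzag is acyclic, whereas $\beta(\mathcal Z\Vert a)=2$. So the statement in the 2005 preprint of [D2] that reduction always preserves Betti numbers (Lemma 2.7 there) needs a hypothesis. We have not used that statement. By Theorem 1(d), it holds for all zigzag-free families.

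**Scope.** Theorem 1 characterizes integrality that persists under all integer vertex weights. It does not classify complexes that happen to be integral at unit weights. For example, the 6-cycle is Laplacian integral, but it has an induced four-vertex path, so some blow-up of it is not.
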